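\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\kB}{\mathscr{B}}
\newcommand{\kH}{\mathscr{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\rad}{\mathrm{r}}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\spec}{sp}

\title[The normalized power sequence of spectral operators]{A short proof of the convergence of the normalized power sequence of spectral operators}
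\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{47B40, 47A10, 47A11}

\begin{document}

\begin{abstract}
For a bounded operator $A$ on a complex Hilbert space, the positive operators $|A^n|^{\frac1n}$, $n\in\N$, form the \emph{normalized power sequence} of $A$. Nayak and Shekhawat proved that it converges in norm whenever $A$ is spectral in the sense of Dunford, and they identified the limit, its spectrum, and the growth rate of every orbit. We give a short proof of their whole theorem. It starts from the definition of a spectral operator, and its tools are the spectral radius formula and the spectral theorem for positive operators. Neither the Dunford decomposition nor the operator monotonicity of roots is needed. The same argument gives norm convergence for decomposable operators, and hence for compact and Riesz operators.
\end{abstract}

\maketitle

%-------------------------------------------------------------------%
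\section{Introduction}
%-------------------------------------------------------------------%

Write $\kB(\kH)$ for the algebra of bounded operators on a non-zero complex Hilbert space $\kH$, and $|T|$ for the positive square root of $T^*T$. The spectral radius formula says that the norm of $|A^n|^{\frac1n}$ tends to the spectral radius $\rad(A)$. When $A$ is a matrix, this norm is the largest eigenvalue of $|A^n|^{\frac1n}$, and the other eigenvalues converge too.

\medskip

\noindent\textbf{Yamamoto's theorem} (see \cite[Theorem 1]{Yam}).
\textsl{For $A\in M_m(\C)$, the eigenvalues of $|A^n|^{\frac1n}$ converge to the moduli of the eigenvalues of $A$, both lists being taken with multiplicity and in decreasing order.}

\medskip

Davis \cite{Dav} carried this over to compact operators. Nayak \cite[Theorem 3.8]{Nay} showed that, for a matrix, the \emph{normalized power sequence} $\{|A^n|^{\frac1n}\}_{n\in\N}$ itself converges. Norm convergence was then established for compact operators by Bhat and Bala \cite{BB}, and for spectral operators \cite{NS} and Riesz operators \cite{NSR} by Nayak and Shekhawat. Our subject is their theorem on spectral operators, \cite[Theorem 4.4]{NS}. Below, $\D_\lambda:=\{z\in\C:|z|\le\lambda\}$ for $\lambda\in\R$.

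\medskip

\noindent\textbf{The Main Result} (Nayak--Shekhawat; see Theorem \ref{thm:main}).
\textsl{Suppose that $A\in\kB(\kH)$ is spectral, with idempotent-valued spectral resolution $e_A$. Write $F_\lambda$ for the orthogonal projection with the same range as $e_A(\D_\lambda)$.
\begin{itemize}
\item[(i)] The $F_\lambda$ form a bounded resolution of the identity, and $|A^n|^{\frac1n}$ converges in norm to $\int_0^{\rad(A)}\lambda\ud F_\lambda$. The spectrum of this limit is $\{|z|:z\in\spec(A)\}$.
\item[(ii)] For each $x\in\kH$, the set of $\lambda\ge0$ with $x\in\ran e_A(\D_\lambda)$ has a least element $\lambda_x$, and $\|A^nx\|^{\frac1n}\to\lambda_x$.
\end{itemize}}

\medskip

The proof in \cite{NS} goes through the structure theory of spectral operators. The Dunford decomposition and the similarity of scalar-type operators to normal ones give $A=S^{-1}(N+Q)S$, with $N$ normal and $Q$ a commuting quasinilpotent. A first approximation argument, built on lemmas about closed-range operators, finds the limit of $(S^*H^nS)^{\frac1n}$ for $H\ge0$. A second one, using Fuglede's theorem, removes $Q$. Both depend on the L\"owner--Heinz inequality, that is, on the operator monotonicity of $t\mapsto t^{\frac1n}$. Part (ii) has a separate proof. The later argument in \cite{NSR} also uses the L\"owner--Heinz inequality. It reduces Riesz operators to the matrix theorem by a finite-rank truncation, which spectral operators need not admit.

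Our proof uses none of these steps. By the spectral radius formula, whenever $0<\lambda<\mu$ and $n$ is large,
\[
\|A^nF_\lambda x\|\le\mu^n\|x\|\quad\text{and}\quad\lambda^n\|(I-F_\mu)x\|\le\|A^nx\|\qquad(x\in\kH).
\]
Part (ii) can be read off from these inequalities. The spectral resolution of $|A^n|^{\frac1n}$ obeys the same two inequalities, by the spectral theorem. Combining the first inequality for one resolution with the second for the other shows that the part of either resolution below $\lambda$ is almost orthogonal to the part of the other above $\mu$. An elementary estimate (Lemma \ref{lem:compare}) turns this into closeness in norm.

The closest earlier ideas come from finite von Neumann algebras. Haagerup and Schultz \cite[Theorem 8.1 and Lemma 8.3]{HS} proved strong convergence of the normalized power sequence in a $\mathrm{II}_1$ factor by way of strong convergence of its spectral projections. We follow them in working with these projections, although in our setting they need not converge in norm (see \S\ref{sec:concl}). For elements of a tracial von Neumann algebra, Dykema, Noles and Zanin \cite[\S4]{DNZ} deduced norm convergence from spectral conditions on restrictions and compressions along a chain of invariant projections, and in particular from decomposability. Proposition \ref{prop:DNZ} is their criterion, stated for $\kB(\kH)$. We claim no novelty for that criterion, and our comparison with \cite{DNZ} extends only to its statement, not to its proof. Bounding the overlap of spectral subspaces by a ratio of growth rates is familiar from the proofs of the multiplicative ergodic theorem by Raghunathan \cite{Rag} and Ruelle \cite{Rue}. Lemma \ref{lem:compare} is an approximate form of the fact that Olson's spectral order \cite{Ols} implies the usual order.

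%-------------------------------------------------------------------%
\section{Preliminaries}
%-------------------------------------------------------------------%

This section fixes terminology and recalls the form of the spectral theorem that we need.

\medskip

\noindent\textbf{Notations.}
Projections are orthogonal, idempotents need not be, and $P^\perp:=I-P$ for a projection $P$. We write $\spec(T)$ for the spectrum of $T$ and $|\spec(T)|$ for the set of moduli of its points. The operator on the zero space has empty spectrum and spectral radius $0$. Note that $\D_\lambda=\varnothing$ for $\lambda<0$.

\begin{definition}
An increasing family of projections $\{E_\lambda\}_{\lambda\in\R}$ is a \emph{bounded resolution of the identity} if $E_{-a}=0$ and $E_a=I$ for some $a>0$, and if it is right-continuous: $\ran E_\lambda=\bigcap_{\mu>\lambda}\ran E_\mu$ for all $\lambda$.
\end{definition}

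\noindent\textbf{The spectral theorem} (see \cite[\S5.2]{KR}).
\textsl{The formulas $H=\int\lambda\ud E_\lambda$ and $E_\lambda=\mathbf 1_{(-\infty,\lambda]}(H)$ give a bijection between self-adjoint operators $H\in\kB(\kH)$ and bounded resolutions of the identity. A real number $t$ lies outside $\spec(H)$ exactly when $E_\lambda=E_\mu$ for some $\lambda<t<\mu$. If bounded real Borel functions satisfy $f\le g$ on $\spec(H)$, then $f(H)\le g(H)$.}

\medskip

We call $\{E_\lambda\}$ the \emph{spectral resolution} of $H$. For $H\ge0$, $\lambda>0$ and $n\in\N$, the last assertion gives
\begin{equation}\label{eqn:cheb}
\|H^nE_\lambda x\|\le\lambda^n\|x\|\quad\text{and}\quad\lambda^n\|E_\lambda^\perp x\|\le\|H^nx\|\qquad(x\in\kH).
\end{equation}

\begin{definition}[see {\cite[Chapter XV]{DS}}]\label{def:spectral}
An operator $A\in\kB(\kH)$ is \emph{spectral} if there is a bounded map $e_A$ from the Borel subsets of $\C$ to the idempotents in $\kB(\kH)$ such that:
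\begin{itemize}
\item[(i)] $e_A(\C)=I$, $e_A(\Omega\cap\Omega')=e_A(\Omega)e_A(\Omega')$, and $e_A$ is countably additive in the strong operator topology;
\item[(ii)] each $e_A(\Omega)$ commutes with $A$, and $\spec(A|_{\ran e_A(\Omega)})\subseteq\overline\Omega$.
\end{itemize}
The map $e_A$ is the \emph{idempotent-valued spectral resolution} of $A$.
\end{definition}

\begin{lem}\label{lem:support}
If $A$ is spectral and $\Omega$ is a Borel set with $\overline\Omega\cap\spec(A)=\varnothing$, then $e_A(\Omega)=0$.
\end{lem}

\begin{proof}
The idempotent $e_A(\Omega)$ commutes with $(A-zI)^{-1}$ for every $z\notin\spec(A)$. So the spectrum of $A|_{\ran e_A(\Omega)}$ lies in $\spec(A)$ as well as in $\overline\Omega$. It is therefore empty, which forces $\ran e_A(\Omega)=\{0\}$.
\end{proof}

%-------------------------------------------------------------------%
\section{A Preparatory Criterion}
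%-------------------------------------------------------------------%

Here we show that the two inequalities displayed in the introduction force convergence, for any operator $A$. We begin by comparing two positive operators through their spectral resolutions.

\begin{lem}\label{lem:compare}
Let $H,K\in\kB(\kH)$ be positive, with spectral resolutions $\{E_\lambda\}$ and $\{F_\lambda\}$. If $\ep>0$ and $m\in\N$ satisfy $m\ep\ge\|H\|$, then
\[
H-K\le2\ep\Big(1+\sum_{j=1}^m\big\|E_{(j+1)\ep}^\perp F_{j\ep}\big\|\Big)I.
\]
\end{lem}

\begin{proof}
Counting the multiples of $\ep$ below $t$ shows that $t\le2\ep+\ep\sum_{j=1}^m\mathbf 1_{\{t>(j+1)\ep\}}$ on $[0,m\ep]$, and that $t\ge\ep\sum_{j=1}^m\mathbf 1_{\{t>j\ep\}}$ on $[0,\infty)$. Apply the first inequality to $H$ and the second to $K$, and subtract:
\[
H-K\le2\ep I+\ep\sum_{j=1}^m\big(E_{(j+1)\ep}^\perp-F_{j\ep}^\perp\big).
\]
It remains to see that $P-Q\le2\|PQ^\perp\|I$ for any projections $P,Q$. For a unit vector $x$, we have $\|Px\|=\|PQx+PQ^\perp x\|\le\|Qx\|+\|PQ^\perp\|$, and so
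\[
\langle(P-Q)x,x\rangle=\big(\|Px\|-\|Qx\|\big)\big(\|Px\|+\|Qx\|\big)\le2\|PQ^\perp\|.\qedhere
\]
\end{proof}

\begin{thm}\label{thm:criterion}
Let $A\in\kB(\kH)$, and let $K\in\kB(\kH)$ be positive with spectral resolution $\{F_\lambda\}$. Assume that for every pair $0<\lambda<\mu$ there is an $n_0$ such that, for all $n\ge n_0$ and all $x\in\kH$,
\begin{align}
\|A^nF_\lambda x\|&\le\mu^n\|x\|,\tag{G1}\label{G1}\\
\lambda^n\|F_\mu^\perp x\|&\le\|A^nx\|.\tag{G2}\label{G2}
\end{align}
Then:
\begin{itemize}
\item[(i)] $|A^n|^{\frac1n}\to K$ in norm;
\item[(ii)] for each $x\in\kH$ there is a least $\lambda_x\ge0$ with $F_{\lambda_x}x=x$, and $\|A^nx\|^{\frac1n}\to\lambda_x$.
\end{itemize}
\end{thm}

\begin{proof}
\textsl{Proof of (i).} Let $\{E_{n,\lambda}\}_{\lambda\in\R}$ be the spectral resolution of $H_n:=|A^n|^{\frac1n}$. We have $\|H_n\|\le\|A\|$, and $\|H_n^ny\|=\|A^ny\|$ for all $y\in\kH$. Given $0<\lambda<\mu$, choose $\nu\in(\lambda,\mu)$. Use \eqref{eqn:cheb} for $H_n$, together with \eqref{G1} for the pair $(\lambda,\nu)$ and \eqref{G2} for the pair $(\nu,\mu)$. For large $n$ and all unit vectors $x$, this gives
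\begin{align*}
\mu^n\|E_{n,\mu}^\perp F_\lambda x\|&\le\|A^nF_\lambda x\|\le\nu^n,\\
\nu^n\|F_\mu^\perp E_{n,\lambda}x\|&\le\|A^nE_{n,\lambda}x\|\le\lambda^n.
\end{align*}
Hence
\begin{equation}\label{eqn:overlap}
\|E_{n,\mu}^\perp F_\lambda\|\to0\quad\text{and}\quad\|F_\mu^\perp E_{n,\lambda}\|\to0\qquad(0<\lambda<\mu).
\end{equation}
Fix $\ep>0$ and $m\in\N$ with $m\ep\ge\max\{\|A\|,\|K\|\}$. Apply Lemma \ref{lem:compare} to $H_n-K$ and to $K-H_n$. By \eqref{eqn:overlap}, each of the $m$ terms of either sum tends to $0$. Thus $\limsup_n\|H_n-K\|\le2\ep$, and $\ep$ was arbitrary.

\medskip

\noindent\textsl{Proof of (ii).} The least value $\lambda_x$ exists because $\{F_\lambda\}$ is right-continuous and equals $I$ for large $\lambda$. If $\lambda_x<\lambda<\mu$, then $F_\lambda x=x$, and \eqref{G1} gives $\limsup_n\|A^nx\|^{\frac1n}\le\mu$. If $0<\lambda<\mu<\lambda_x$, then $F_\mu^\perp x\ne0$, and \eqref{G2} gives $\liminf_n\|A^nx\|^{\frac1n}\ge\lambda$. Now let $\lambda$ and $\mu$ tend to $\lambda_x$. When $\lambda_x=0$, the upper bound alone suffices.
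\end{proof}

%-------------------------------------------------------------------%
\section{Norm convergence for spectral operators}
%-------------------------------------------------------------------%

We now verify the hypotheses of Theorem \ref{thm:criterion} directly from Definition \ref{def:spectral}, and compute the spectrum of the limit.

\begin{thm}[Nayak--Shekhawat]\label{thm:main}
Suppose that $A\in\kB(\kH)$ is spectral, and for $\lambda\in\R$ write $F_\lambda$ for the projection onto $\ran e_A(\D_\lambda)$.
\begin{itemize}
\item[(i)] The $F_\lambda$ form a bounded resolution of the identity, and $|A^n|^{\frac1n}$ converges in norm to
\[
K:=\int_{[0,\rad(A)]}\lambda\ud F_\lambda.
\]
Furthermore, $\spec(K)=|\spec(A)|$.
\item[(ii)] For each $x\in\kH$, the set of $\lambda\ge0$ with $x\in\ran e_A(\D_\lambda)$ has a least element $\lambda_x$, and $\|A^nx\|^{\frac1n}\to\lambda_x$.
\end{itemize}
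\end{thm}

\begin{proof}
Put $e_\lambda:=e_A(\D_\lambda)$, $V_\lambda:=\ran e_\lambda$ and $W_\lambda:=\ran(I-e_\lambda)$. By Definition \ref{def:spectral}, $V_\lambda$ and $W_\lambda$ are complementary closed $A$-invariant subspaces, and
\begin{equation}\label{eqn:split}
\spec(A|_{V_\lambda})\subseteq\{z:|z|\le\lambda\},\qquad\spec(A|_{W_\lambda})\subseteq\{z:|z|\ge\lambda\}.
\end{equation}

\medskip

\noindent\textsl{Observation 1: $\{F_\lambda\}$ is a bounded resolution of the identity, and it is the spectral resolution of the positive operator $K$.}

The spaces $V_\lambda$ increase with $\lambda$ and are zero for $\lambda<0$. If $x\in V_\mu$ for all $\mu>\lambda$, countable additivity gives $e_\lambda x=\lim_ke_{\lambda+1/k}\,x=x$, which proves right-continuity. Lemma \ref{lem:support}, applied to $\C\setminus\D_\lambda$, gives $V_\lambda=\kH$ for $\lambda>\rad(A)$, and hence also for $\lambda=\rad(A)$. The spectral theorem now yields the observation.

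\medskip

\noindent\textsl{Observation 2: Conditions \eqref{G1} and \eqref{G2} hold.}

Let $0<\lambda<\mu$. By \eqref{eqn:split} and the spectral radius formula, $\|(A|_{V_\lambda})^n\|\le\mu^n$ for large $n$. This is \eqref{G1}. Likewise, $A|_{W_\mu}$ has an inverse $B$ with $\rad(B)\le\mu^{-1}$, so $\|B^n\|\,\|I-e_\mu\|\le\lambda^{-n}$ for large $n$. Since $\|F_\mu^\perp x\|$ is the distance from $x$ to $V_\mu$, for such $n$ and all $x\in\kH$ we get
\[
\|F_\mu^\perp x\|\le\|(I-e_\mu)x\|=\|B^n(I-e_\mu)A^nx\|\le\lambda^{-n}\|A^nx\|.
\]
This is \eqref{G2}.

\medskip

\noindent\textsl{Observation 3: $\spec(K)=|\spec(A)|$.}

Let $t\in\R$. If $t\notin\spec(K)$, then $V_\lambda=V_\mu$ for some $\lambda<t<\mu$. So $\kH$ is the direct sum of $V_\lambda$ and $W_\mu$, and by \eqref{eqn:split} no point of $\spec(A)$ has modulus $t$. Conversely, if $t$ lies outside the compact set $|\spec(A)|$, choose $\lambda<t<\mu$ with $[\lambda,\mu]$ disjoint from that set. Lemma \ref{lem:support} gives $e_\mu-e_\lambda=e_A(\D_\mu\setminus\D_\lambda)=0$. Thus $F_\lambda=F_\mu$, and $t\notin\spec(K)$.

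\medskip

By Observations 1 and 2, Theorem \ref{thm:criterion} applies. It gives the convergence in (i) and all of (ii), and Observation 3 completes (i).
\end{proof}

%-------------------------------------------------------------------%
\section{The normalized power sequence of decomposable operators}
%-------------------------------------------------------------------%

The proof of the main result is complete. As a by-product, we note that Observation 2 does not require the invariant complements $W_\lambda$: compressions serve equally well.

\begin{prop}[cf.\ {\cite[\S4]{DNZ}}]\label{prop:DNZ}
Let $A\in\kB(\kH)$, and let $K\in\kB(\kH)$ be positive with spectral resolution $\{F_\lambda\}$. Assume that, for every $\lambda>0$, the space $\ran F_\lambda$ is $A$-invariant, the restriction of $A$ to it has spectrum in $\D_\lambda$, and the compression of $A$ to $\ran F_\lambda^\perp$ has spectrum in $\{z:|z|\ge\lambda\}$. Then both conclusions of Theorem \ref{thm:criterion} hold.
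\end{prop}

\begin{proof}
Condition \eqref{G1} follows as before. Let $C$ be the compression of $A$ to $\ran F_\mu^\perp$. Invariance gives $F_\mu^\perp A=CF_\mu^\perp$, so $F_\mu^\perp x=C^{-n}F_\mu^\perp A^nx$. As $\rad(C^{-1})\le\mu^{-1}$, the spectral radius formula gives \eqref{G2}.
\end{proof}

An operator $A$ is \emph{decomposable} if, for every cover of $\C$ by two open sets $U_1,U_2$, the space $\kH$ is the sum of two closed invariant subspaces on which $A$ has spectrum in $U_1$ and in $U_2$, respectively. For closed $\Omega\subseteq\C$, let $\kH_A(\Omega)$ be the set of vectors whose local spectrum lies in $\Omega$. We quote the following facts from \cite[1.2.20 and 1.2.23]{LN}. If $A$ is decomposable, then $\kH_A(\Omega)$ is a closed invariant subspace, the restriction of $A$ to it has spectrum in $\Omega$, and the operator induced on $\kH/\kH_A(\Omega)$ has spectrum in $\overline{\spec(A)\setminus\Omega}$.

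\begin{cor}\label{cor:decomposable}
Let $A\in\kB(\kH)$ be decomposable, and let $F_\lambda$ be the projection onto $\kH_A(\D_\lambda)$. Then $|A^n|^{\frac1n}\to\int_{[0,\rad(A)]}\lambda\ud F_\lambda$ in norm.
\end{cor}

\begin{proof}
The map $\Omega\mapsto\kH_A(\Omega)$ preserves intersections, and it sends $\varnothing$ to $\{0\}$ and $\D_{\rad(A)}$ to $\kH$. So $\{F_\lambda\}$ is the spectral resolution of the stated integral. The operator induced on $\kH/\ran F_\lambda$ is unitarily equivalent to the compression of $A$ to $\ran F_\lambda^\perp$, and Proposition \ref{prop:DNZ} applies.
\end{proof}

Operators with totally disconnected spectrum are decomposable, by the Riesz functional calculus. Corollary \ref{cor:decomposable} therefore includes the norm convergence proved for compact operators in \cite{BB} and for Riesz operators in \cite{NSR}, with no appeal to the matrix case.

%-------------------------------------------------------------------%
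\section{Concluding remarks}\label{sec:concl}
%-------------------------------------------------------------------%

The shift from $j\ep$ to $(j+1)\ep$ in Lemma \ref{lem:compare} is what makes the argument work in norm, since the spectral projections themselves may fail to converge. For example, let $M$ be multiplication by the variable on $L^2[0,1]$, and let $J=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$. Then $A=M\otimes J$ is spectral, with $e_A(\Omega)=\mathbf 1_\Omega(M)\otimes I$, and $|A^n|^{\frac1n}=M\otimes|J^n|^{\frac1n}$. The second factor has an eigenvalue greater than $1$. Hence, for all $n$ and all $0<\lambda<1$, the commuting projections $E_{n,\lambda}$ and $F_\lambda$ are distinct, and $\|E_{n,\lambda}-F_\lambda\|=1$.

Nayak and Shekhawat \cite{NS} ask for a description of all operators whose normalized power sequence converges in norm. Conditions \eqref{G1} and \eqref{G2} are sufficient, and they reach beyond spectral operators: every isometry satisfies them with $K=I$. We have not settled whether they are necessary.

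\medskip

\noindent\textbf{Question.} \textsl{If $|A^n|^{\frac1n}\to K$ in norm, must the spectral resolution of $K$ satisfy \eqref{G1} and \eqref{G2}?}

\end{document}
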